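\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fder}{\mathfrak{der}}
\newcommand{\B}{\mathscr B}
\newcommand{\D}{\mathscr D}
\newcommand{\K}{\mathbb K}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[A Medina--Revoy theorem in characteristic $p$]{A Medina--Revoy theorem for restricted Lie (super)algebras}
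\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \textit{NIS}-(super)algebra is a Lie (super)algebra with a non-degenerate invariant symmetric bilinear form. Benayadi, Bouarroudj and Hajli showed that an irreducible restricted NIS-(super)algebra of dimension $>1$ is a double extension of a smaller one if it has a non-zero central element whose orthogonal is a $p$-ideal.

We describe all finite-dimensional restricted NIS-(super)algebras inductively, over any field and with no hypothesis on the center. An irreducible one is either one-dimensional, or the \textit{NIS-envelope} of a simple NIS-(super)algebra, or a restricted generalized double extension by a (super)algebra without non-trivial $p$-ideals. The NIS-envelope is an analog of the minimal $p$-envelope that carries an invariant form; we prove its existence and uniqueness.

We also give a necessary and sufficient condition for a generalized double extension to be restricted. For every $p$, the hypothesis of Benayadi, Bouarroudj and Hajli cannot be dropped from their theorem, and over an algebraically closed field we determine all the exceptions.
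\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{NIS-superalgebras}
Let $\K$ be a field of characteristic $p>0$. All algebras are finite-dimensional. As in \cite{BBH}, we consider Lie algebras for every $p$ and Lie superalgebras for $p>2$; the word ``superalgebra'' covers both.

A \textit{NIS} on $\fg$ is a non-degenerate symmetric bilinear form $\B$, even or odd, such that $\B([a,b],c)=\B(a,[b,c])$. A non-zero NIS-superalgebra is \textit{irreducible} if $0$ and $\fg$ are its only non-degenerate ideals. We write $\fg'=[\fg,\fg]$, and $\fz(\fg)$ for the center.

\subsection{Double extensions in characteristic $0$}
Medina and Revoy \cite{MR} proved that an irreducible NIS-algebra in characteristic $0$ is one-dimensional, or simple, or a double extension of a smaller NIS-algebra by a one-dimensional or simple Lie algebra. Their construction is based on a semidirect product, and their proof uses the Levi decomposition.

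To do without that decomposition one twists the construction by cocycles. This was done by Bordemann \cite{Bo}, by Kath and Olbrich \cite{KO}, and by Bajo, Benayadi and Bordemann \cite{BBB}. The \textit{generalized double extensions} of \cite{BBB} give an inductive description of superalgebras with an even NIS in characteristic $0$. Below, ``double extension'' has this generalized meaning. A double extension by a one-dimensional superalgebra is called a \textit{$\D$-extension}.

\subsection{Double extensions in the restricted setting}
The closest earlier work is \cite{BBH}. For Lie algebras, its main theorems say the following; they have super versions.
\begin{enumerate}
\item[(a)] A $\D$-extension of a restricted NIS-algebra $\fa$ is restricted if the derivation $\D$ is restricted and has the \textit{$p$-property}:
\begin{equation}\label{pprop}
\D^p=\gamma\D+\ad_{a_0}\quad\text{and}\quad \D(a_0)=0\qquad\text{for some $\gamma\in\K$, $a_0\in\fa_\ev$.}
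\end{equation}
\item[(b)] An irreducible restricted NIS-algebra of dimension $>1$ arises in this way if it has a central element $x\neq0$ such that $x^\perp$ is a $p$-ideal.
\end{enumerate}
Examples for $p=2$ were computed in \cite{BLS}. The theory was carried over to quasi-Frobenius superalgebras in \cite{BEM} and to Hom-Lie algebras in \cite{MHC}, where the hypothesis on $x^\perp$ appears again. These papers treat extensions by a line, which cannot produce a NIS-algebra without center.

We answer two questions.
\begin{enumerate}
\item[(i)] What is the full Medina--Revoy theorem for restricted NIS-superalgebras?
\item[(ii)] What becomes of (b) without the hypothesis on $x^\perp$?
\end{enumerate}
The difficulty is that, for an isotropic ideal $I$ of a restricted NIS-superalgebra, the subquotient $I^\perp/I$ need not be restricted. Thus the induction of \cite{MR,BBB} leaves the class under study.

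\underline{Envelopes}. In fact, for $p>3$ \emph{every} NIS-superalgebra $\fa$ is such a subquotient. For $p=2,3$ there is exactly one obstruction, condition \eqref{star}. Among the restricted NIS-superalgebras that have $\fa$ as a subquotient with $I$ central, there is a smallest one. It is unique, up to an explicit change of the form if $p=2$; see Theorem~\ref{Env}. We call it the \textit{NIS-envelope} $\widehat\fa$. It equals $\fa$ if $\fa$ is restricted.

\underline{Answer to (i)}. Call a non-zero restricted superalgebra \textit{$p$-simple} if it has no $p$-ideals other than $0$ and itself. Our main result, Theorem~\ref{MRp}, holds over any field:
\begin{quote}
\textit{An irreducible restricted NIS-superalgebra of dimension $>1$ is either the NIS-envelope of a simple NIS-superalgebra, or a restricted double extension of a restricted NIS-superalgebra by a $p$-simple superalgebra.}
\end{quote}
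In the other direction, Theorem~\ref{Crit} decides when a double extension of any $\fa$ by any $\fb$ is restricted. Statement (a) is a special case, see Corollary~\ref{Line}.

\underline{Answer to (ii)}. The statement becomes false, for every $p$. Let $\K$ be algebraically closed, and let $\fg$ be an irreducible non-abelian restricted NIS-superalgebra with $\fz(\fg)\ne0$. By Theorem~\ref{Conv}, $\fg$ fails to be a $\D$-extension of a restricted NIS-superalgebra if and only if $\fg=\widehat\fa$ with $\fa$ perfect and not restricted.

Like the theorem of \cite{MR}, ours is an inductive description. It does not decide when two double extensions are isomorphic.

\subsection{Summary of the examples}
The examples of \S\ref{Ex} show that the ingredients of Theorems~\ref{Crit} and \ref{MRp} are needed. Here $\fs$ is simple and not restricted, $E(\fs)$ is its minimal $p$-envelope, and $T^*\fh=\fh\ltimes\fh^*$.
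\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|l|}\hline
The NIS-algebra & $p$ & What it shows\\ \hline
$T^*E(\fs)$ & any & (b) needs its hypothesis; extensions by $E(\fs)$ are needed\\ \hline
$\widehat\fs$, where $\fs$ is Hamiltonian & $>3$ & envelopes of non-restricted simple algebras are needed\\ \hline
$T^*(\mathfrak{sl}(n)\ltimes\K^n)$, $p\mid n$ & any & non-split double extensions are needed\\ \hline
a twisted $T^*\mathfrak{aff}(1)^{\oplus3}$ & any & the obstruction of Theorem~\ref{Crit} does occur\\ \hline
\end{tabular}
\end{center}

\section{Main definitions}

\subsection{Forms}
Subspaces and ideals are graded. For $p=3$, the identity $[a,[a,a]]=0$ for odd $a$ is part of the definition of a Lie superalgebra. To treat even and odd NISes together, we let all forms take values in a fixed one-dimensional superspace $\mathbb L$, even or odd, and regard them as even maps. We set $V^*:=\Hom(V,\mathbb L)$. Multilinear formulas are written for even arguments and extended by the Sign Rule. A form is \textit{alternating} if it is anti-symmetric and vanishes when two even arguments coincide.

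In a NIS-superalgebra $\fg$, the form $\B([a,b],c)$ is alternating and $(\fg')^\perp=\fz(\fg)$. If $I$ is an ideal, then so is $I^\perp$, and $[I,I^\perp]=0$. If $I$ is \textit{isotropic}, i.e., $I\subset I^\perp$, then $I^\perp/I$ inherits a NIS. Any complement to the radical of $\B|_{\fz(\fg)}$ in $\fz(\fg)$ is a non-degenerate ideal. Hence $\fg$ is the orthogonal sum of an abelian ideal and an ideal with isotropic center.

An even operator $\D$ is \textit{skew} if $\B(\D a,b)=-\B(a,\D b)$. In this case $\D^p$ is skew, and
\begin{equation}\label{skew}
\D(\fg)\subset I\quad\text{implies}\quad \D(I^\perp)=0 .
\end{equation}
We call an even skew derivation $\D$ \textit{admissible} if
\[
\B(\D a,a)=0\ \text{ for all even $a$},\qquad \B([a,a],\D a)=0\ \text{ for all odd $a$}.
\]
The first equality is automatic for $p\ne2$, and the second for $p\neq3$. Even inner derivations are admissible.

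\subsection{Restricted Lie (super)algebras}
A \textit{$p$-structure} on $\fg$ is a $p$-mapping $a\mapsto a^{[p]}$ of the Lie algebra $\fg_\ev$ such that $\ad_{a^{[p]}}=(\ad_a)^p$ on the whole of $\fg$. We call $\fg$ \textit{restricted} if it admits a $p$-structure. Given one $p$-structure, the others are obtained by adding an arbitrary $p$-semilinear map $\fg_\ev\to\fz(\fg)_\ev$. So to describe all pairs $(\fg,[p])$ it suffices to construct each $\fg$ with one $p$-structure.

\begin{Theorem}[Jacobson; see {\cite[Ch.~2]{SF}}, {\cite[\S2]{BBH}}]\label{Jac}
Suppose that $(\ad_{e_j})^p=\ad_{f_j}$, where the $e_j$ form a basis of $\fg_\ev$ and $f_j\in\fg_\ev$. Then $e_j\mapsto f_j$ extends uniquely to a $p$-structure on $\fg$.
\end{Theorem}

We use the following standard facts, see \cite[Ch.~2]{SF}; they hold verbatim for superalgebras.
\begin{enumerate}
\item[(P1)] The quotient of a restricted superalgebra by \emph{any} ideal is restricted, by Theorem~\ref{Jac}. A homomorphism that commutes with $[p]$ on a basis of the even part is a $p$-homomorphism.
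\item[(P2)] The $p$-subalgebra generated by a subalgebra $N$ is
\[
N_{(p)}=N+\Span\{n^{[p]^i}\mid n\in N_\ev,\ i\geq1\}.
\]
If $[N,V]\subset V$, then $[N_{(p)},V]=[N,V]$. Hence $[N_{(p)},N_{(p)}]=[N,N]$, and $[N_{(p)},\fg]\subset N$ if $N$ is an ideal.
\item[(P3)] For ideals $W\subset V$, the action $\fg\to\fder(V/W)$ is a $p$-homomorphism, for every $p$-structure on $\fg$.
\end{enumerate}
For any superalgebra $\fa$, set
\[
E(\fa):=(\ad_\fa)_{(p)}\subset\fder(\fa),\qquad d(\fa):=\dim E(\fa)/\ad_\fa .
\]
Thus $d(\fa)=0$ if and only if $\fa$ is restricted.

\subsection{The $p$-simple superalgebras}
Simple superalgebras are non-abelian by definition, and we identify a simple $\fs$ with $\ad_\fs$. The next lemma is well known for Lie algebras, see \cite[\S4]{V}. We recall the argument, which covers superalgebras too.

\begin{Lemma}\label{psimple}
The non-abelian $p$-simple superalgebras are the $E(\fs)$ with $\fs$ simple. We have $E(\fs)'=\fs$, and every non-zero ideal of $E(\fs)$ contains $\fs$. If $\K$ is algebraically closed, abelian $p$-simple superalgebras are one-dimensional.
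\end{Lemma}

\begin{proof}
If $N\neq0$ is an ideal of $E(\fs)$, then $[N,\fs]$ is a non-zero ideal of $\fs$, so $\fs\subset N$. Hence $E(\fs)$ is $p$-simple, and $E(\fs)'=\fs$ by (P2).

Let $\fb$ be $p$-simple and non-abelian, and let $\fs$ be a minimal ideal. Then $\fs_{(p)}=\fb$. By (P2), $\fs$ is non-abelian and its ideals are ideals of $\fb$, so $\fs$ is simple. Again by (P2), the centralizer of $\fs$ is $\fz(\fb)$, which is a proper $p$-ideal and hence zero. So $\fb\simeq E(\fs)$ by (P3).

In an abelian superalgebra every odd line is a $p$-ideal. So is the line spanned by an eigenvector of the $p$-semilinear map $[p]$. Such a vector exists if $\K$ is algebraically closed and the even part is non-zero.
\end{proof}

\section{The main results}

\subsection{Double extensions by an arbitrary superalgebra}
We restate the construction of \cite{BBB} so that it also works for odd forms and for $p=2,3$. Let $(\fa,\B_\fa)$ be a NIS-superalgebra and $\fb$ a superalgebra. The \textit{data} are:
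\begin{itemize}
\item a superalgebra $\fe$ containing $\fa$ as an ideal, with $\fe/\fa=\fb$, such that the form $\B_\fa([e,a],a')$ is alternating in $a,a'\in\fa$ for all $e\in\fe$;
\item a splitting $\fe=\fa\oplus\fb$ of superspaces;
\item a symmetric bilinear form $\beta$ and an alternating trilinear form $\theta$ on $\fb$.
\end{itemize}
Let $e\mapsto\bar e$ be the projection $\fe\to\fb$, and let $\B_\fe$ be the orthogonal sum of $\B_\fa$ and $\beta$. There is a unique alternating trilinear form $\Omega$ on $\fe$ such that
\[
\Omega|_\fb=\theta,\qquad \Omega(e,e',a)=\B_\fe([e,e']_\fe,a)\quad\text{for $e,e'\in\fe$ and $a\in\fa$}.
\]
The form
\[
c(e,e',e''):=\Omega(e,e',e'')-\B_\fe([e,e']_\fe,e'')
\]
vanishes for $e''\in\fa$, so $c(e,e',\cdot)\in\fb^*$. On $\fg:=\fb^*\oplus\fe$ define an anti-commutative bracket and a symmetric form by (for $e,e'\in\fe$ and $f,f'\in\fb^*$)
\begin{equation}\label{DE}
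\begin{array}{lll}
[e,e']_\fg=[e,e']_\fe+c(e,e',\cdot),\quad&[f,e]_\fg=f\circ\ad_{\bar e},\quad&[f,f']_\fg=0,\\[2mm]
\B(e,e')=\B_\fe(e,e'),&\B(f,e)=f(\bar e),&\B(f,f')=0 .
\end{array}
\end{equation}
Finally, set
\[
Q(e_1,e_2;e_3,e_4):=\Omega(e_1,e_2,[e_3,e_4]_\fe)+\Omega([e_1,e_2]_\fe,e_3,e_4)-\B_\fe([e_1,e_2]_\fe,[e_3,e_4]_\fe).
\]

\begin{Proposition}[cf.\ \cite{BBB}]\label{GDE}
\textup{(i)} Formulas \eqref{DE} define a NIS-superalgebra if and only if
\begin{align}
&Q(u,v;w,t)+Q(v,w;u,t)+Q(w,u;v,t)=0\quad\text{for all $u,v,w,t\in\fb$},\label{C1}\\
&\text{for $p=3$:}\quad Q(e,e;e,u)=0\quad\text{for all $e\in\fe_\od$ and $u\in\fb$}.\label{C2}
\end{align}

\textup{(ii)} Let $I$ be an isotropic ideal of a NIS-superalgebra $\fg$. Then $\fg$ is of the form \eqref{DE} with $\fa=I^\perp/I$, $\fe=\fg/I$, $\fb=\fg/I^\perp$ and $\fb^*=I$. The splitting of $\fe$ can be prescribed, and for $p\ne2$ one can take $\beta=0$.
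\end{Proposition}

\begin{proof}
(i) The form $\B$ is non-degenerate. The form $\B([\cdot,\cdot]_\fg,\cdot)$ equals $\Omega$ on $\fe$. It equals $f([\bar e,\bar e'])$ on $(f,e,e')$ and on its cyclic permutations, and it vanishes if two arguments lie in $\fb^*$. So it is alternating, and $\B$ is invariant. Since $\fb^*$ is isotropic,
\[
\B([e_1,e_2]_\fg,[e_3,e_4]_\fg)=Q(e_1,e_2;e_3,e_4).
\]
The scalar product of the Jacobiator of $g_1,g_2,g_3\in\fg$ with $g_4$ is
\[
\B([g_1,g_2],[g_3,g_4])+\B([g_2,g_3],[g_1,g_4])+\B([g_3,g_1],[g_2,g_4]),
\]
which is alternating in all four arguments. As $\fg/\fb^*=\fe$ is a Lie superalgebra, the Jacobiator lies in $\fb^*$. So this $4$-form vanishes if one argument lies in $(\fb^*)^\perp=\fb^*\oplus\fa$, and the Jacobi identity reduces to \eqref{C1}.

Let $p=3$ and assume the Jacobi identity. Then $g\mapsto[[g,g],g]$ is additive on $\fg_\od$ and vanishes on $\fb^*$. Its value at $e\in\fe_\od$ is the element $Q(e,e;e,\cdot)$ of $\fb^*$. This gives \eqref{C2}.

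(ii) Lift the prescribed complement of $\fa$ in $\fe$ to a subspace $U\subset\fg$. The form $\B$ identifies $I$ with $U^*=\fb^*$. For $p\neq2$, replacing each $u\in U$ by $u-\frac12\B(u,\cdot)|_U$ makes $U$ isotropic. Set $A:=(I\oplus U)^\perp$. Then $I^\perp=I\oplus A$, and we identify $A\oplus U$ with $\fe$. Let $\beta$ and $\theta$ be the restrictions of $\B$ and $\B([\cdot,\cdot],\cdot)$ to $U$. The restriction of $\B([\cdot,\cdot],\cdot)$ to $A\oplus U$ has the properties that define $\Omega$. Hence the $I$-component of $[e,e']_\fg$ is $c(e,e',\cdot)$. The other two brackets in \eqref{DE} follow from invariance.
\end{proof}

We call $\fg$ a \textit{double extension of $\fa$ by $\fb$}. By part (ii), $\fg$ is a $\D$-extension of $\fa$ exactly when $\fa\simeq x^\perp/\K x$ for a homogeneous isotropic central element $x\neq0$.

If $\fb=\K x^*$ is an even line, then $\fe=\fa\rtimes\K x^*$, where $x^*$ acts by a derivation $\D$. The requirements on the data say precisely that $\D$ is admissible. We recover $\fg=\K x\oplus\fa\oplus\K x^*$, with $x$ central and
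\begin{equation}\label{Dext}
[a,b]_\fg=[a,b]_\fa+\B_\fa(\D a,b)x,\qquad [x^*,a]_\fg=\D a .
\end{equation}

\subsection{The $p$-structures on double extensions. The forms $R_e$}
Suppose $\fe$ has a $p$-structure. For $e\in\fe_\ev$ and $u,v\in\fb\subset\fe$, set
\begin{equation}\label{Re}
R_e(u,v):=\sum_{0\leq i\leq p-1}(-1)^i\,c\big(e,(\ad^\fe_e)^{p-1-i}u,(\ad^\fe_e)^iv\big)-c(e^{[p]},u,v).
\end{equation}
This is Hochschild's obstruction \cite{Ho} for the extension of $\fe$ by $\fb^*$. In general it is a map defined on $\fe$; the NIS reduces it to a scalar form on $\fb$. We say that $R_e$ is \textit{exact} if $R_e(u,v)=f_e([u,v]_\fb)$ for some even $f_e\in\fb^*$.

\begin{Theorem}[$p$-structure on a double extension]\label{Crit}
Let $\fg$ be a double extension of $\fa$ by $\fb$, and let $(e_j)$ be a basis of $\fe_\ev$. Then $\fg$ is restricted if and only if $\fe$ has a $p$-structure for which all the $R_{e_j}$ are exact. In this case, the formulas
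\[
e_j^{[p]_\fg}=e_j^{[p]_\fe}+f_{e_j},\qquad f^{[p]_\fg}=0\quad\text{for even $f\in\fb^*$}
\]
define a $p$-structure on $\fg$ for which $\fg\to\fe$ is a $p$-homomorphism.
\end{Theorem}

\begin{proof}
Given a $p$-structure on $\fe$ and $e\in\fe_\ev$, consider the skew derivation
\[
\delta_e:=(\ad^\fg_e)^p-\ad^\fg_{e^{[p]_\fe}} .
\]
It induces zero on $\fe$, so its image lies in $\fb^*$. By \eqref{skew}, it kills $\fb^*\oplus\fa$. For $u\in\fb$, formulas \eqref{DE} give
\[
\delta_e(u)=\sum_{0\le i\le p-1}(\ad_e^\fg)^i\,c\big(e,(\ad^\fe_e)^{p-1-i}u,\cdot\big)-c(e^{[p]_\fe},u,\cdot).
\]
Since $\ad_e^\fg$ is skew, $\B(\delta_e(u),v)=R_e(u,v)$ for $u,v\in\fb$. For an even $f\in\fb^*$, the derivation $\ad_f$ also has image in $\fb^*$ and kills $\fb^*\oplus\fa$, and $\B([f,u],v)=f([u,v]_\fb)$. Therefore
\begin{equation}\label{inner}
\delta_e=\ad_f\quad\Longleftrightarrow\quad R_e(u,v)=f([u,v]_\fb)\ \text{ for all $u,v\in\fb$}.
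\end{equation}
Moreover, $(\ad_f)^2=0$, because $\fb^*$ is an abelian ideal. If the $R_{e_j}$ are exact, Theorem~\ref{Jac} and (P1) now give the stated $p$-structure.

Conversely, let $\fg$ have a $p$-structure. Write $e_j^{[p]_\fg}=e_j'+f_j$ with $e_j'\in\fe$ and $f_j\in\fb^*$. By Theorem~\ref{Jac}, $e_j\mapsto e'_j$ defines a $p$-structure on $\fe$. For it, $\delta_{e_j}=\ad_{f_j}$, so $R_{e_j}$ is exact by \eqref{inner}.
\end{proof}

For Lie algebras and $p>2$, the form $R_e$ is a $2$-cocycle of $\fb$, since $\delta_e$ is a skew derivation. So exactness is automatic if $\mathrm H^2(\fb)=0$.

We call $\fg$ a \textit{restricted double extension of $\fa$ by $\fb$} if $\fe$ has a $p$-structure for which $\fa$ is a $p$-ideal and $R_e$ is exact for all $e$ in some basis of $\fe_\ev$. Then $\fa$, $\fb$ and $\fg$ are restricted. We give $\fb$ the quotient $p$-structure.

\begin{Corollary}\label{Recog}
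A NIS-superalgebra $\fg$ is a restricted double extension by $\fb$ if and only if it has a $p$-structure and a $p$-ideal $J$ such that $J^\perp\subset J$ and $\fg/J\simeq\fb$ as restricted superalgebras. One can then take $\fa=J/J^\perp$.
\end{Corollary}

\begin{proof}
In a restricted double extension, take the $p$-structure of Theorem~\ref{Crit} and $J=\fb^*\oplus\fa$. Conversely, apply Proposition~\ref{GDE}(ii) to $I=J^\perp$. Then apply the last paragraph of the preceding proof to the union of a basis of $\fa_\ev$ and a basis of $\fb_\ev$. If $e_j\in\fa$, then $e'_j\in\fa$, so $\fa$ is a $p$-ideal. The $p$-structures of $\fe/\fa$ and $\fg/J$ agree on a basis, hence coincide.
\end{proof}

\begin{Corollary}[The case of an even line]\label{Line}
Let $\D$ be an admissible derivation of a NIS-superalgebra $\fa$, restricted or not. The $\D$-extension \eqref{Dext} is restricted if and only if \eqref{pprop} holds and, for each $a$ in a basis of $\fa_\ev$, there are $a'\in\fa_\ev$ and $\chi\in\K$ such that
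\[
(\ad_a)^p=\ad_{a'}+\chi\D,\qquad \D(a')=(\ad_a)^{p-1}(\D a).
\]
\end{Corollary}

\begin{proof}
By Theorem~\ref{Jac}, the conditions say that $\fe=\fa\rtimes\K x^*$ is restricted. It remains to check that $R_e(x^*,x^*)=0$. For $p>2$ this holds because $\delta_e$ is skew. For $p=2$,
\[
\B(\delta_e(x^*),x^*)=\B([e,x^*]_\fg,[e,x^*]_\fg)=\B(\delta_{x^*}(e),e).
\]
The middle term vanishes for $e=x^*$, and the last one for $e\in\fa$.
\end{proof}

Statement (a) of the Introduction is the case where $a'=a^{[p]}$ and $\chi=0$.

\subsection{NIS-envelopes}
A NIS-superalgebra $\fa$ that is not restricted has no isometric embedding into a restricted one. Indeed, in the ambient superalgebra we would have $[\fa^\perp,\fa]\subset\fa^\perp$, so the orthogonal projection of $a^{[p]}$ to $\fa$ would act on $\fa$ as $(\ad_a)^p$. We therefore realize $\fa$ as a subquotient. Consider the condition
\begin{equation}\label{star}
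\begin{array}{ll}
\text{for $p=2$:}&\B_\fa(a,a)=0\ \text{ for all $a\in\fa'$};\\[1mm]
\text{for $p=3$:}&\B_\fa([a,a],a)=0\ \text{ for all odd $a\in\fa'$}.
\end{array}
\end{equation}
It is empty for $p>3$, and also for $p=3$ if $\B_\fa$ is even.

\begin{Theorem}[Existence and uniqueness of the NIS-envelope]\label{Env}
Let $\fa$ be a NIS-superalgebra.

\textup{(i)} If $\fa\simeq I^\perp/I$ for an isotropic ideal $I$ of a restricted NIS-superalgebra, then $\fa$ satisfies \eqref{star} and $\dim I\geq d(\fa)$.

\textup{(ii)} If $\fa$ satisfies \eqref{star}, there is a restricted NIS-superalgebra $\widehat\fa$ with an isotropic central ideal $Z$ such that $Z^\perp/Z\simeq\fa$ and $\dim Z=d(\fa)$.

\textup{(iii)} For $p>2$, the pair $(\widehat\fa,Z)$ is unique up to an isometric isomorphism inducing the identity on $\fa$. For $p=2$ the same holds, except that any symmetric form on $\widehat\fa/Z^\perp$ may be added to the NIS.
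\end{Theorem}

We call $\widehat\fa$ the \textit{NIS-envelope} of $\fa$; for $p=2$ we allow any of the forms in (iii). Its dimension is $\dim\fa+2d(\fa)$. The proof rests on three lemmas.

\begin{Lemma}\label{L1}
A NIS-superalgebra $\fg$ satisfies \eqref{star} if and only if all elements of $E(\fg)_\ev$ are admissible. In particular, restricted NIS-superalgebras satisfy \eqref{star}.
\end{Lemma}

\begin{proof}
The space $E(\fg)_\ev$ is spanned by the skew derivations $(\ad_g)^{p^k}$, where $g\in\fg_\ev$ and $k\geq0$. This settles the case $p>3$. Let $\D$ be an even skew derivation. For $p=2$,
\begin{equation}\label{two}
\B(\D^2a,a)=\B(\D a,\D a).
\end{equation}
For $p=3$, the form $T(a,b,c):=\B([a,b],c)$ on $\fg_\od$ is symmetric and $\D$-invariant. Invariance at the triples $(a,a,\D^2a)$ and $(a,\D a,\D a)$ gives
\begin{equation}\label{three}
T(a,a,\D^3a)=-2T(a,\D a,\D^2a)=T(\D a,\D a,\D a).
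\end{equation}
The derivation $\D=(\ad_g)^{p^k}$ maps $\fg$ into $\fg'$. So \eqref{star} implies that $\D^p$ is admissible.

Conversely, let all $(\ad_g)^p$ be admissible. By \eqref{two} and \eqref{three}, the functions in \eqref{star} vanish at the elements $[g,a]$, where $g$ is even (and $a$ is odd if $p=3$). These functions are additive, so \eqref{star} holds.
\end{proof}

\begin{Lemma}\label{L2}
Let $y,h\in\fg_\ev$ and $\ad_y=(\ad_h)^p$. Then $\delta(y)=(\ad_h)^{p-1}(\delta(h))$ for all $\delta\in E(\fg)_\ev$.
\end{Lemma}

\begin{proof}
We may assume that $\delta=(\ad_g)^q$, where $g$ is even and $q=p^k$. The element $y-h^p$ is central in $U(\fg_\ev)$. Computing in $U(\fg_\ev)$, we get
\[
\delta(y)=[g^q,y]=[g^q,h^p]=(\ad_h)^{p-1}([g^q,h])=(\ad_h)^{p-1}(\delta(h)).\qedhere
\]
\end{proof}

\begin{Lemma}[Adjoining one $p$-th power]\label{L3}
Let $\fg$ satisfy \eqref{star}, let $g\in\fg_\ev$, and let $\D=(\ad_g)^p$. Then the $\D$-extension $\fg^+=\K x\oplus\fg\oplus\K x^*$ exists and satisfies \eqref{star}. In $\fg^+$ we have $\ad_{x^*}=(\ad_g)^p$. Every relation $\ad_y=(\ad_h)^p$ between even elements of $\fg$ remains true in $\fg^+$.
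\end{Lemma}

\begin{proof}
By Lemma~\ref{L1}, $\D$ is admissible, so $\fg^+$ exists. We have $(\fg^+)'\subset\K x\oplus\fg'$. On $x^\perp$, the functions in \eqref{star} factor through $x^\perp/\K x=\fg$. Hence $\fg^+$ satisfies \eqref{star}.

Let $\delta\in E(\fg^+)_\ev$ be either $\ad_{x^*}-(\ad_g)^p$ or $\ad_y-(\ad_h)^p$. Modulo $x$, it vanishes on $\fg$. Modulo $x$, the element $\delta(x^*)$ equals
\[
(\ad_g)^{p-1}(\D g)\qquad\text{or}\qquad-\D y+(\ad_h)^{p-1}(\D h),
\]
respectively. The first expression is zero since $\D g=0$, and the second by Lemma~\ref{L2}. Thus $\delta(\fg^+)\subset\K x$, and $\delta(x^\perp)=0$ by \eqref{skew}. By Lemma~\ref{L1}, $\B(\delta(x^*),x^*)=0$. So $\delta(x^*)=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{Env}}]
Whenever $\fa=I^\perp/I$ for an isotropic ideal $I$ of $\fg$, let $r:\fg\to\fder(\fa)$ be the action. Note that $r(I^\perp)=\ad_\fa$.

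(i) By Lemma~\ref{L1}, $\fg$ satisfies \eqref{star}. So does $\fa$, since $\fa'$ is the image of $(I^\perp)'\subset\fg'$. By (P3), $r(\fg)\supset E(\fa)$. Therefore
\begin{equation}\label{bound}
\dim I=\dim\fg/I^\perp\geq\dim r(\fg)/\ad_\fa\geq d(\fa).
\end{equation}

(ii) By a \textit{stage of length $k$} we mean a NIS-superalgebra $\fg$ satisfying \eqref{star}, an isotropic central ideal $Z$ with $Z^\perp/Z=\fa$, and even elements $y_1,\dots,y_k$ forming a basis of $\fg$ modulo $Z^\perp$, such that
\begin{enumerate}
\item[(S1)] for each $j$, $\ad_{y_j}=(\ad_{g_j})^p$ for some even $g_j\in Z^\perp+\Span(y_1,\dots,y_{j-1})$;
\item[(S2)] $r(y_1),\dots,r(y_k)$ are linearly independent modulo $\ad_\fa$.
\end{enumerate}
The superalgebra $\fa$ itself is a stage of length $0$. By (S1) and induction on $j$, we have $r(\fg)\subset E(\fa)$. So $k\leq d(\fa)$ by (S2). Take a stage of maximal length.

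We claim that $r(g)^p\in r(\fg)$ for every even $g$. If this fails for some $g$, form $\fg^+$ as in Lemma~\ref{L3}, and set $Z^+:=Z\oplus\K x$, $y_{k+1}:=x^*$ and $g_{k+1}:=g$. Since $\D(Z)=0$, formulas \eqref{Dext} show that $Z^+$ is central. It is isotropic, and its orthogonal is the sum of $\K x$ and the orthogonal of $Z$ in $\fg$. Condition (S1) holds by Lemma~\ref{L3}. Condition (S2) holds because $r(x^*)=r(g)^p\notin r(\fg)$. This is a longer stage, a contradiction.

Hence $r(\fg)=E(\fa)$, and $\dim Z=k=d(\fa)$. It remains to show that $\fg$ is restricted. Given an even $g$, choose an even $h$ with $r(h)=r(g)^p$, and set
\[
\delta:=(\ad_g)^p-\ad_h\in E(\fg)_\ev .
\]
Then $\delta(Z^\perp)\subset Z$. Suppose $\delta(y_i)=0$ for all $i<j$. Then $\delta(g_j)\in Z$ is central, and Lemma~\ref{L2} gives
\[
\delta(y_j)=(\ad_{g_j})^{p-1}(\delta(g_j))=0 .
\]
So $\delta$ kills every $y_j$, and $\delta(\fg)\subset Z$. Since $\delta$ is skew, $\delta(\fg)$ is orthogonal to every $y_j$. It is also orthogonal to $Z^\perp$. Hence $\delta=0$, and $\fg$ is restricted by Theorem~\ref{Jac}.

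(iii) Let $d=d(\fa)$. Fix $a_1,\dots,a_d\in\fa_\ev$ and powers $q_1,\dots,q_d\geq p$ of $p$ such that the derivations $\D_i:=(\ad^\fa_{a_i})^{q_i}$ form a basis of $E(\fa)$ modulo $\ad_\fa$.

Let $(\fg,Z)$ be any pair as in (ii). Lift the $a_i$ to $Z^\perp$, and choose $y_i\in\fg_\ev$ with $\ad_{y_i}=(\ad^\fg_{a_i})^{q_i}$. Since $r(y_i)=\D_i$ and $\dim\fg/Z^\perp=d$, the $y_i$ span a complement of $\fa$ in $\fe=\fg/Z$. Apply Proposition~\ref{GDE}(ii) with this splitting. Using $[a_i,y_j]_\fe=-\D_j(a_i)$, we find
\begin{equation}\label{envdata}
\begin{array}{l}
[y_i,a]_\fe=\D_i(a),\qquad [y_i,y_j]_\fe=-(\ad_{a_i})^{q_i-1}\D_j(a_i),\\[2mm]
\theta(y_i,y_j,y_k)=\B\big((\ad_{a_i})^{q_i}y_j,y_k\big)=-\B_\fa\big((\ad_{a_i})^{q_i-2}\D_j(a_i),\D_k(a_i)\big).
\end{array}
\end{equation}
Thus $\fe$ and $\theta$ are determined by $\fa$ and our fixed choices. For $p>2$ we take $\beta=0$, and uniqueness follows. For $p=2$, note that $\fe'\subset\fa$, so the bracket \eqref{DE} does not depend on $\beta$. Changing $\beta$ adds to $\B$ a symmetric form on $\fg/Z^\perp$.
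\end{proof}

\begin{Remark}
Formulas \eqref{DE} and \eqref{envdata} give the multiplication table of $\widehat\fa$ in terms of $\fa$.
\end{Remark}

\subsection{The converse for $\D$-extensions}
After splitting off an abelian orthogonal summand, we may assume that the center is isotropic, i.e., $\fz(\fg)\subset\fg'$. This holds for every irreducible non-abelian $\fg$. The ideal $\fg'_{(p)}$ then contains the center, so it does not depend on the $p$-structure.

\begin{Theorem}[Converse without a hypothesis on the central element]\label{Conv}
Let $\fg$ be a restricted NIS-superalgebra with isotropic center.

\textup{(i)} If $\fg'_{(p)}\neq\fg$, then $\fg$ is a restricted double extension by an abelian $p$-simple superalgebra. If $\K$ is algebraically closed, there is a homogeneous central $x\ne0$ such that $x^\perp$ is a $p$-ideal, and $\fg$ is a $\D$-extension of a restricted NIS-superalgebra.

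\textup{(ii)} If $\fg'_{(p)}=\fg$, then $\fa:=\fg'/\fz(\fg)$ is perfect and $\fg=\widehat\fa$. In this case $\fg$ is not a $\D$-extension of any restricted NIS-superalgebra.

\textup{(iii)} Every perfect NIS-superalgebra $\fa$ satisfying \eqref{star} occurs in \textup{(ii)}, and $\dim\fz(\widehat\fa)=d(\fa)$.
\end{Theorem}

\begin{proof}
(i) Let $J$ be a maximal $p$-ideal containing $\fg'_{(p)}$. Then $\fg/J$ is abelian and $p$-simple, and $J^\perp\subset\fz(\fg)\subset\fg'\subset J$. Apply Corollary~\ref{Recog} and Lemma~\ref{psimple}.

(ii) By (P2), $\fg'=[\fg',\fg']$, so $\fa$ is perfect. Set $Z:=\fz(\fg)$; then $Z^\perp=\fg'$. By (P3), $r(\fg)=E(\fa)$. If $r(g)=0$, then $[g,\fg']\subset Z$, and so $[g,\fg']=[g,[\fg',\fg']]=0$. By (P2), $g$ is central. Thus $\Ker r=Z\subset\fg'$, and $\dim Z=\dim\fg/\fg'=d(\fa)$. This means that $\fg=\widehat\fa$.

Suppose $x\ne0$ is homogeneous and central, and $x^\perp/\K x$ is restricted. The proper ideal $x^\perp$ contains $\fg'$, so it is not a $p$-ideal. Take an even $g\in x^\perp$ with $g^{[p]}\notin x^\perp$. Take an even $h\in x^\perp$ that acts on $x^\perp/\K x$ as $(\ad_g)^p$. The even element $y:=g^{[p]}-h$ satisfies
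\[
\B(x,y)\neq0,\qquad[y,x^\perp]\subset\K x .
\]
Since $\B([y,w],y)=0$ for all $w$, we get $[y,x^\perp]=0$. As $\fg=x^\perp\oplus\K y$, the element $y$ is central. This contradicts the isotropy of the center.

(iii) Let $\fg=\widehat\fa$. Equality holds throughout \eqref{bound}, so $r(\fg)=E(\fa)$ and $\Ker r\subset Z^\perp$. Since $\fz(\fa)=(\fa')^\perp=0$, we have $\Ker r=Z$. Hence $\fz(\fg)=Z$ and $\fg'=Z^\perp$. The ideal $\fg'_{(p)}$ contains $\Ker r$ and maps onto $E(\fa)$, so it equals $\fg$.
\end{proof}

\subsection{The inductive description}

\begin{Theorem}[Restricted Medina--Revoy theorem]\label{MRp}
Let $\fg$ be an irreducible restricted NIS-superalgebra of dimension $>1$ over any field of characteristic $p$. Then exactly one of the following holds:

\textup{(i)} $\fg$ is a restricted double extension of a restricted NIS-superalgebra by a $p$-simple superalgebra;

\textup{(ii)} $\fg=\widehat\fs$, where $\fs$ is a simple NIS-superalgebra satisfying \eqref{star}.

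\noindent Moreover, every $\widehat\fs$ as in \textup{(ii)} is irreducible.
\end{Theorem}

The next lemma separates the two cases. It is used again in \S\ref{Ex}.

\begin{Lemma}\label{Local}
Let $\fg$ be a restricted NIS-superalgebra with a solvable ideal $\mathfrak r\subset\fg'$ such that $\fg/\mathfrak r\simeq E(\fs)$, where $\fs$ is simple. Then, for every $p$-structure, $\fg'_{(p)}=\fg$ and $\mathfrak r$ is the only maximal $p$-ideal. Moreover, $\fg$ is irreducible.
\end{Lemma}

\begin{proof}
The projection $\fg\to E(\fs)$ is the action on $\fg'/\mathfrak r=\fs$, so it is a $p$-homomorphism by (P3). Hence $\mathfrak r$ is a maximal $p$-ideal and $\fg'_{(p)}=\fg$. It follows that every $p$-simple quotient of $\fg$ is non-abelian. By Lemma~\ref{psimple}, such a quotient has no non-zero solvable ideal. So every maximal $p$-ideal contains $\mathfrak r$, and therefore equals $\mathfrak r$.

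If $\fg$ were a direct sum of two non-zero ideals, both would be restricted by (P1). The sum of their $p$-structures would have two distinct maximal $p$-ideals.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{MRp}}]
Suppose first that $\fg$ is abelian. Any homogeneous $x\neq0$ is isotropic, by irreducibility. Corollary~\ref{Recog}, applied to the zero $p$-structure and $J=x^\perp$, gives (i).

Now let $\fg$ be non-abelian, so that $\fz(\fg)\subset\fg'$. Fix a $p$-structure and a maximal $p$-ideal $J$. Let $\phi:\fg\to\fb:=\fg/J$ be the projection, and set $I:=J^\perp$.

\underline{The case where $I\subset J$}. Corollary~\ref{Recog} gives (i).

\underline{The case where $I\not\subset J$}. Here $\fb$ is non-abelian, since otherwise $I\subset\fz(\fg)\subset\fg'\subset J$. So $\fb=E(\fs)$ with $\fs$ simple. Set
\[
M:=\phi^{-1}(\fs),\qquad Z:=M^\perp .
\]
Since $M$ contains $J$ and $\fg'$, the ideal $Z$ lies in $I$ and is central. As $\fz(\fb)=0$, we get $Z\subset J$. Taking orthogonals gives $I\subset M$. Thus $\phi(I)$ is a non-zero ideal contained in $\fs$, and so $\phi(I)=\fs$. Since $\dim I/Z=\dim M/J=\dim\fs$, we obtain
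\[
I\cap J=Z,\qquad I/Z\simeq\fs .
\]

We have $\phi(I_{(p)})=\fs_{(p)}=\fb$. Choose a subspace $N$ with $I\subset N\subset I_{(p)}$ such that $\phi$ induces a bijection $N/I\to\fb/\fs$. Then
\[
N+J=\fg,\qquad N\cap J=Z .
\]
By (P2), $[N,\fg]\subset I$, so $N$ is an ideal. Its radical $N\cap N^\perp$ lies in $N\cap I^\perp=Z\subset J^\perp$. The radical is therefore orthogonal to $N+J=\fg$, and $N$ is non-degenerate.

By irreducibility, $N=\fg$. Hence $J=Z$ and $I=Z^\perp$. So $Z$ is an isotropic central ideal, $Z^\perp/Z\simeq\fs$, and $\dim Z=\dim\fg/M=d(\fs)$. By Theorem~\ref{Env}, the induced NIS on $\fs$ satisfies \eqref{star}, and $\fg=\widehat\fs$.

Finally, let $\fs$ be any simple NIS-superalgebra satisfying \eqref{star}. By the proof of Theorem~\ref{Conv}(iii), $\widehat\fs/Z\simeq E(\fs)$ and $Z\subset(\widehat\fs)'$. By Lemma~\ref{Local}, $\widehat\fs$ is irreducible and $Z$ is its only maximal $p$-ideal, whatever the $p$-structure. Since $Z^\perp\not\subset Z$, Corollary~\ref{Recog} shows that $\widehat\fs$ does not satisfy (i).
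\end{proof}

\begin{Corollary}\label{Class}
The restricted NIS-superalgebras are exactly those obtained from $0$, the one-dimensional NIS-algebras and the envelopes $\widehat\fs$ of simple NIS-superalgebras by finitely many orthogonal sums and restricted double extensions by $p$-simple superalgebras.

Over an algebraically closed field, the solvable ones are obtained from $0$ and the one-dimensional NIS-algebras by orthogonal sums and restricted $\D$-extensions.
\end{Corollary}

\begin{proof}
The constructions give restricted NIS-superalgebras by Theorems~\ref{Crit} and \ref{Env}. Orthogonal summands of a restricted superalgebra are restricted by (P1). So the converse follows from Theorem~\ref{MRp} by induction on the dimension. A solvable superalgebra has no simple subquotient, and the last claim follows from Lemma~\ref{psimple}.
\end{proof}

\section{Examples}\label{Ex}

In this section all superalgebras are Lie algebras. Let $T^*\fh=\fh\ltimes\fh^*$ be the double extension of $0$ by $\fh$ with $\beta=\theta=0$. Here $c=0$, so Theorem~\ref{Crit} shows that $T^*\fh$ is restricted whenever $\fh$ is. This is proved in \cite{BBH} for $p=2$ and asked there for $p>2$; it also follows from the fact that $\fh^*$ is a restricted module. By \eqref{DE},
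\begin{equation}\label{center}
\fz(T^*\fh)=\fz(\fh)\oplus(\fh/\fh')^* .
\end{equation}

\subsection{$T^*E(\fs)$ for any $p$}
Let $\fs$ be simple and not restricted. For $p>2$, one can take the Zassenhaus algebra $\mathfrak{vect}(1;2)$. For $p=2$, one can take $\K^3$ with the cross product; its inner derivations have zero diagonal, whereas $(\ad_{e_1})^2=\mathrm{diag}(0,1,1)$.

Let $\fh=E(\fs)$ and $\fg=T^*\fh$. By \eqref{center}, the center of $\fg$ is $(\fh/\fs)^*\neq0$, and so $\fg'=\fs\oplus\fh^*$. By Lemma~\ref{Local} with $\mathfrak r=\fh^*$, the algebra $\fg$ is irreducible and $\fg'_{(p)}=\fg$. Theorem~\ref{Conv}(ii) now gives the following.

\begin{Proposition}
Over every field of positive characteristic, there is an irreducible restricted NIS-algebra of dimension $>1$ with non-zero center that is not a $\D$-extension of any restricted NIS-algebra.
\end{Proposition}

By Lemma~\ref{Local} and Corollary~\ref{Recog}, $E(\fs)$ is the only $p$-simple algebra by which $\fg$ is a restricted double extension. The same argument applies if $\fs$ is restricted. So no $E(\fs)$ can be omitted from Theorem~\ref{MRp}(i).

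\begin{Remark}
For $p=2$, the standard scalar product is a NIS on the cross product algebra, and it violates \eqref{star}. By Theorem~\ref{Env}(i), no double extension of this simple NIS-algebra is restricted.
\end{Remark}

\subsection{A Hamiltonian algebra for $p>3$}
Consider the divided powers $u_1^{(i)}u_2^{(j)}$, where $i<p$ and $j<p^2$, with the Poisson bracket. Let $\fs=H(2;(1,2))^{(2)}$ be the span of all these monomials except the top one, modulo constants. It is simple of dimension $p^3-2$. The coefficient of the top monomial in $fg$ defines a NIS on it, see \cite[Ch.~4]{SF}.

By \cite[Theorem 7.2.2]{S}, $E(\fs)=\fs\oplus\K\partial_2^p$, where $\partial_2=\ad_{u_1}$. So the construction in the proof of Theorem~\ref{Env} stops after one step, and $\widehat\fs$ is the $\D$-extension of $\fs$ with $\D=\partial_2^p$. It is a restricted NIS-algebra of dimension $p^3$ with one-dimensional center. By Theorem~\ref{MRp}, it is irreducible and is not a restricted double extension by any $p$-simple algebra. It also illustrates Corollary~\ref{Line} with $\chi\neq0$.

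\subsection{$T^*(\mathfrak{sl}(n)\ltimes\K^n)$ for $p\mid n$ and $n\geq3$}
The algebra $\fh=\mathfrak{sl}(n)\ltimes\K^n$ is restricted, perfect and has no center. By \eqref{center}, $\fg=T^*\fh$ has no center, and so it is perfect. Lemma~\ref{Local} applies to the kernel $\mathfrak r$ of the projection $\fg\to\mathfrak{psl}(n)$. Since $\mathfrak r^\perp\subset\fh^*\subset\mathfrak r$, we are in case (i) of Theorem~\ref{MRp}, and necessarily $\fb=\mathfrak{psl}(n)$ and $\fe=\fg/\mathfrak r^\perp$.

The map $\fe\to\fb$ factors through $\mathfrak{sl}(n)$, a perfect central extension of $\fb$ with non-zero kernel. Hence it does not split. So the semidirect products of \cite{MR} do not suffice in Theorem~\ref{MRp}, even when $\fb$ is classical and simple.

\subsection{A non-exact $R_e$ for any $p$}
Let $\fb=\mathfrak{aff}(1)^{\oplus3}$, with basis $t_i,n_i$ for $i=1,2,3$ and non-zero brackets $[t_i,n_i]=n_i$. It has no center, and its only $p$-structure is given by $t_i^{[p]}=t_i$ and $n_i^{[p]}=0$. Take $\fa=0$, $\beta=0$ and $\theta=t_1^*\wedge t_2^*\wedge t_3^*$.

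The form $\theta$ vanishes if one argument lies in $\fb'$. So $Q=0$, and the double extension $\fg$ exists. For the same reason, the sum in \eqref{Re} vanishes, and $R_{t_1}(t_2,t_3)=-1$. Since $[t_2,t_3]=0$, the form $R_{t_1}$ is not exact. By Theorem~\ref{Crit}, $\fg$ is not restricted, although $\fa$, $\fb$ and $\fe$ are.

\begin{thebibliography}{MHC}

\bibitem[BBB]{BBB} I.~Bajo, S.~Benayadi, M.~Bordemann, Generalized double extension and descriptions of quadratic Lie superalgebras. arXiv:0712.0228.

\bibitem[BBH]{BBH} S.~Benayadi, S.~Bouarroudj, M.~Hajli, Double extensions of restricted Lie (super)algebras. arXiv:1810.03086.

\bibitem[Bo]{Bo} M.~Bordemann, Nondegenerate invariant bilinear forms on nonassociative algebras. Acta Math. Univ. Comenianae \textbf{66} (1997), 151--201.

\bibitem[BEM]{BEM} S.~Bouarroudj, Q.~Ehret, Y.~Maeda, Symplectic double extensions for restricted quasi-Frobenius Lie (super)algebras. arXiv:2301.12385.

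\bibitem[BLS]{BLS} S.~Bouarroudj, D.~Leites, J.~Shang, Computer-aided study of double extensions of restricted Lie superalgebras preserving the non-degenerate closed 2-forms in characteristic 2. arXiv:1904.09579.

\bibitem[Ho]{Ho} G.~Hochschild, Cohomology of restricted Lie algebras. Amer. J. Math. \textbf{76} (1954), 555--580.

\bibitem[KO]{KO} I.~Kath, M.~Olbrich, Metric Lie algebras and quadratic extensions. Transform. Groups \textbf{11} (2006), 87--131.

\bibitem[MHC]{MHC} D.~Mao, Z.~Hao, L.~Chen, Double extensions of multiplicative restricted Hom-Lie algebras. arXiv:2401.08592.

\bibitem[MR]{MR} A.~Medina, Ph.~Revoy, Alg\`ebres de Lie et produit scalaire invariant. Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 553--561.

\bibitem[S]{S} H.~Strade, \textit{Simple Lie algebras over fields of positive characteristic. I. Structure theory}. De Gruyter, Berlin, 2004.

\bibitem[SF]{SF} H.~Strade, R.~Farnsteiner, \textit{Modular Lie algebras and their representations}. Marcel Dekker, New York, 1988.

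\bibitem[V]{V} F.~Viviani, Simple finite group schemes and their infinitesimal deformations. arXiv:0811.2668.

\end{thebibliography}

\end{document}
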